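\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{microtype,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\title{The Unlabeled Growth of Small Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is small if, for some constant $c$, it has at most $c^n n!$ labeled graphs on $n$ vertices, and tiny if it has at most $c^n$ graphs on $n$ vertices up to isomorphism. We prove that every hereditary small class is tiny. More generally, in any hereditary class of graphs, or of relational structures of bounded arity, the number of isomorphism classes on $n$ vertices is at most $2^{O(n)}\max_{k\le n}\ell_k/k!$, where $\ell_k$ is the number of labeled members on $k$ vertices.
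\end{abstract}

\section{Introduction}

A class of graphs can be counted in two ways: by the number $\ell_n$ of its \emph{labeled} graphs on the vertex set $\{1,\dots,n\}$, or by the number $u_n$ of its $n$-vertex graphs up to isomorphism. The class is \emph{small} if $\ell_n\le c^n n!$ for some constant $c$, and \emph{tiny} if $u_n\le c^n$ for some constant $c$. The second condition says that its graphs can be stored, up to the names of their vertices, in $O(n)$ bits. Every tiny class is small. The converse can fail, because a graph with many automorphisms has few labelings. For instance, take all graphs in which half of the vertices form a cubic graph and the other half are isolated. For $n$ divisible by four there are only $n^{3n/4}2^{O(n)}$ such labeled graphs, but they fall into at least $n^{n/4}2^{-O(n)}$ isomorphism classes. This class is not \emph{hereditary}, however: it is not closed under the deletion of vertices.

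For hereditary classes, tininess has been proved one family at a time, from structural information about the family. Planar graphs have linear-length encodings \citep{Tur84}. Proper minor-closed classes were shown to be small by \citet{NSTW06}, and later to be tiny, by means of book embeddings \citep{AFS12}. Classes of bounded twin-width were shown to be small by \citet{TW2}, and later to be tiny, by representing their graphs with pattern-avoiding permutations \citep{TWP}. These results do not cover all hereditary small classes, some of which have unbounded twin-width \citep{TW7,Unwieldy}. The work of \citet{Unwieldy}, from which we take the word ``tiny'', left open whether the two conditions differ for hereditary classes. Some structure is now known for arbitrary hereditary small classes: they have bounded expansion whenever they exclude a complete bipartite subgraph \citep{BDSZ25}, and they always have linear neighborhood complexity \citep{SZZ26}. Neither property implies tininess, since the graphs of maximum degree three have both.

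Our proof resembles, in outline, the counting argument by which \citet{Epp24} bounded the twin-width of strict outerconfluent graphs. The latter counts isomorphism classes of \emph{ordered} graphs, by replacing each one with a skeleton from a family that has already been counted, together with $O(n)$ bits of marks from which the original can be rebuilt. There, the skeleton is a plane graph obtained from a drawing. An arbitrary class has no drawings, but we show that heredity alone provides a skeleton: an induced subgraph with so few automorphisms that the labeled count controls it. The argument works equally well for hypergraphs, partial orders, and other relational structures of bounded arity.\footnote{See Definition~\ref{def:structure}. A reader interested only in graphs may take $r=2$ throughout.}

Our results are these:
\begin{itemize}
\item An $n$-vertex structure has $2^{O(n)}$ automorphisms, unless it contains many small interchangeable pieces (Theorem~\ref{thm:aut}).
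\item There is an absolute constant $K$ such that every hereditary class of structures of arity at most $r$ satisfies $u_n\le (Kr)^n\max_{0\le k\le n}\ell_k/k!$ (Theorem~\ref{thm:main}). No assumption is made on the growth of the class.
\item In particular, every hereditary small class is tiny (Corollary~\ref{cor:tiny}).
\end{itemize}

To prove the first result, we descend through the automorphism group by taking kernels of primitive actions, a standard method for bounding the orders of permutation groups \citep{BCP82}. Only actions as alternating or symmetric groups are expensive. Either such an action moves enough vertices to pay for itself, or it produces interchangeable pieces. Here we use two classical devices, the commutator argument of \citet{Boc89} and the diagonal linking of simple quotients known as Scott's lemma \citep{Sco80}. A similar search for automorphisms of restricted support appears in the isomorphism test of \citet{Bab16}.

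To prove the second result, we delete surplus pieces in increasing order of their size, and show that one marked vertex and one integer suffice to restore each family of deleted pieces. Our families of pieces are a finite version of the cellular structures of \citet{Sch90}, and the deletion of surplus copies is familiar from the theory of tree-depth \citep{NO06}.

\section{Definitions}

We write $[n]$ for $\{1,\dots,n\}$, and $S_m$ and $A_m$ for the symmetric and alternating groups on $[m]$. The \emph{support} $\supp g$ of a permutation $g$ is the set of points that it moves. For elementary facts about permutation groups we refer to \citet{DM96}.

\begin{definition}
\label{def:structure}
Fix an integer $r\ge 2$ and a set of relation symbols, each with an arity between $1$ and $r$. A \emph{structure} consists of a finite set of \emph{vertices} and, for each symbol, a set of tuples of vertices of the corresponding length. Thus a graph is a structure with one symmetric irreflexive binary relation. An \emph{induced substructure} is obtained by deleting some vertices and all tuples that contain them. An \emph{isomorphism} is a bijection of vertex sets that maps each relation onto the corresponding relation, and $\Aut(G)$ is the group of isomorphisms from $G$ to itself.
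\end{definition}

\begin{definition}
A \emph{class} is a nonempty collection of structures closed under isomorphism. It is \emph{hereditary} if it is also closed under taking induced substructures, including the empty one. We write $\ell_n$ for the number of its members with vertex set $[n]$, and $u_n$ for the number of isomorphism classes of its $n$-vertex members. We assume that these numbers are finite. The class is \emph{small} if there is a constant $c$ with $\ell_n\le c^n n!$ for all $n$, and \emph{tiny} if there is a constant $c$ with $u_n\le c^n$ for all $n$.
\end{definition}

A $k$-vertex structure $G$ has exactly $k!/|\Aut(G)|$ isomorphic copies on $[k]$. This gives the only connection between the two counts that we will use.

\begin{observation}
\label{obs:rigid}
In any class, the $k$-vertex members with at most $a$ automorphisms form at most $a\,\ell_k/k!$ isomorphism classes.
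\end{observation}

\begin{definition}
\label{def:flower}
A \emph{flower} in a structure $G$ is an array of distinct vertices $p_{i,a}$, for $i\in[m]$ and $a\in[s]$ with $m\ge2$ and $s\ge1$, that has the following property. For every $\pi\in S_m$, the permutation $\hat\pi$ that maps each $p_{i,a}$ to $p_{\pi(i),a}$, and fixes all other vertices, is an automorphism of $G$. The $m$ sets $\{p_{i,1},\dots,p_{i,s}\}$ are the \emph{petals} of the flower, and $s$ is its \emph{petal size}. Put
\[ M(s)=(r+2)s^2. \]
A flower is \emph{large} if $m>M(s)$.
\end{definition}

For example, $m$ paths of equal length attached by one end to a common vertex of a graph form a flower. So do $m$ parts of equal size in a complete multipartite graph.

\begin{definition}
A \emph{swap} of two disjoint nonempty vertex sets is an automorphism of order two that exchanges these sets and fixes every other vertex.
\end{definition}

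Any two petals of a flower have a swap. Because the transpositions $(1\ i)$ generate $S_m$, there is the following converse.

\begin{observation}
\label{obs:swaps}
Let $P_1,\dots,P_m$ be disjoint sets of vertices, and for each $i>1$ let $\tau_i$ be a swap of $P_1$ and $P_i$. List $P_1$ in any order as $p_{1,1},\dots,p_{1,s}$, and put $p_{i,a}=\tau_i(p_{1,a})$. Then this array is a flower.
\end{observation}

\section{Few automorphisms}

The goal of this section is an exponential bound on the number of automorphisms of a structure with no large flower. We begin with a way of finding flowers, using automorphisms whose supports overlap only slightly.

\begin{lemma}
\label{lem:commutator}
Let $g,h_1,\dots,h_k$ be automorphisms of $G$, with $k\ge r$, and let $Q$ be a nonempty set of vertices. Suppose that $\supp g\cap\supp h_i=Q$ for every $i$, and that the sets
\[ Q,\ g(Q),\ h_1(Q),\ \dots,\ h_k(Q) \]
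are pairwise disjoint. Then these $k+2$ sets are the petals of a flower.
\end{lemma}

\begin{proof}
List $Q$ in any order, and carry this order to the other sets by $g,h_1,\dots,h_k$. This gives an array with $k+2$ rows, for which we define $\hat\pi$ as in Definition~\ref{def:flower}.

Let $\theta$ be the permutation that exchanges $x$ and $g(x)$ for each $x\in Q$ and fixes all other vertices. The set $g(Q)$ lies in $\supp g\setminus Q$, so it is disjoint from $\supp h_i$. Hence $g$ and $\theta$ agree on $\supp h_i$: they agree on $Q$, and both fix the rest of this support. It follows that $gh_ig^{-1}=\theta h_i\theta$, and therefore
\[ gh_ig^{-1}h_i^{-1}=\theta\,(h_i\theta h_i^{-1}). \]
The factor $h_i\theta h_i^{-1}$ exchanges $h_i(x)$ and $g(x)$ for each $x\in Q$. Thus the displayed automorphism is the product of the 3-cycles $\bigl(x\ \ g(x)\ \ h_i(x)\bigr)$ over $x\in Q$. It equals $\hat\pi$ for $\pi=(1\ \ 2\ \ i{+}2)$. These 3-cycles generate $A_{k+2}$, so $\hat\pi$ is an automorphism for every even $\pi$.

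Now let $\pi$ be odd, and consider any tuple of at most $r$ vertices. Since $k\ge r$, the tuple avoids two rows of the array. Composing $\pi$ with the transposition of these two rows gives an even permutation that has the same effect on the tuple. So $\hat\pi$ preserves whether this tuple belongs to each relation, and is also an automorphism.
\end{proof}

The one substantial result from group theory that we need is the following. Its proof does not use the classification of finite simple groups.

\begin{lemma}[\citet{PS80}]
\label{lem:primitive}
A primitive permutation group on $m$ points that does not contain the alternating group has order less than $4^m$.
\end{lemma}

\begin{definition}
\label{def:giant}
Let $\Delta$ be a nontrivial group of permutations of a finite set. For each orbit $O$ with more than one point, choose a $\Delta$-invariant partition of $O$ into the least possible number $m_O\ge2$ of parts, and call these parts \emph{blocks}. The blocks of $O$ have equal sizes, and by the minimality of $m_O$ the action of $\Delta$ on them is primitive. Let $N_O$ be the kernel of this action. We call $\Delta$, with these choices, \emph{giant} if $|\Delta/N_O|>4^{m_O}$ for every such orbit. Two such orbits are \emph{linked} if they have the same kernel, and a \emph{bundle} is the union of a maximal set of linked orbits.
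\end{definition}

\begin{lemma}
\label{lem:bundle}
Let $\Delta$ be giant, and let $U$ be a bundle, with kernel $N$. Then all orbits in $U$ have the same number $m\ge9$ of blocks. The bundle can be partitioned into $m$ sets, called its \emph{slices}, with the following properties:
\begin{itemize}
\item Each slice consists of one block from each orbit in $U$. In particular, all slices have the same size.
\item The group $\Delta$ permutes the slices, and the kernel of this action is $N$.
\item Every even permutation of the slices is induced by an element of $\Delta$ that maps each block outside $U$ to itself.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:primitive}, $\Delta$ acts on the blocks of each nontrivial orbit $O$ as $A_{m_O}$ or $S_{m_O}$. Moreover $m_O!>4^{m_O}$, which implies $m_O\ge9$. For two linked orbits, both induced groups are naturally isomorphic to $\Delta/N$. They therefore have the same degree $m$, and are both alternating or both symmetric. For $m\ge7$, every automorphism of $A_m$ or $S_m$ is conjugation by an element of $S_m$. We may thus number the blocks of each orbit in $U$ from $1$ to $m$, so that each element of $\Delta$ induces the same permutation of the numbers in all of these orbits. Let the $i$th slice be the union of the blocks numbered $i$. This gives the first two properties.

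Let $\rho\colon\Delta\to S_m$ be the action on the slices, and let $N'\ne N$ be the kernel of another bundle. We cannot have $N'\subsetneq N$, for then $\Delta/N$ would be a proper quotient of an alternating or symmetric group of degree at least nine, and would have order at most two. So $\rho(N')$ is a nontrivial normal subgroup of $\rho(\Delta)$, and contains $A_m$.

If two normal subgroups $X$ and $Y$ of $\Delta$ have images containing $A_m$, then so does $X\cap Y$, because it contains the commutator subgroup $[X,Y]$, and $[A_m,A_m]=A_m$. By induction, the intersection of the kernels of all bundles other than $U$ has an image containing $A_m$. (If there is no other bundle, take this intersection to be $\Delta$.) This is the third property.
\end{proof}

\begin{lemma}
\label{lem:thick-bundle}
Let $G$ have no large flower, and let $\Delta$ be a giant subgroup of $\Aut(G)$. Then some bundle consists of $m$ slices of size $s$, with $m\le 2M(s)$.
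\end{lemma}

\begin{proof}
Suppose that no bundle satisfies this inequality. Choose a bundle $U$ with the largest number $m$ of slices. Call them $B_1,\dots,B_m$, and let $s$ be their size. Let $t$ be the largest size of a slice in any bundle. Then every block has at most $t$ vertices, and $m>2M(t)$. By Bertrand's postulate there is a prime $p$ with $t+1<p\le 2t+2$. It is odd, and $p\le 4t^2\le M(t)$. Therefore
\begin{equation}
\label{eq:room}
m-p>M(t)\ge\max\{p,\ r,\ M(s)\}.
\end{equation}

We claim that every $p$-cycle $\pi$ on the slices is induced by an automorphism whose support is exactly the union of the $p$ slices moved by $\pi$. As $\pi$ is even, Lemma~\ref{lem:bundle} gives an element $f\in\Delta$ that induces $\pi$ and maps each block outside $U$ to itself. Write the order of $f$ as $p^aq$, where $p$ does not divide $q$, and choose a multiple $j$ of $q$ with $j\equiv1\pmod p$. Then $f^j$ still induces $\pi$, and its order is a power of $p$. All of its nontrivial cycles have length at least $p$, so it fixes pointwise every invariant set of fewer than $p$ vertices. This applies to the blocks outside $U$ and to the slices fixed by $\pi$. Vertices that belong to no block are fixed by all of $\Delta$. The claim follows.

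Use the claim to choose $g$ for the cycle $(1\ 2\ \cdots\ p)$. For each $i>p$, use it to choose $h_i$ for a $p$-cycle that maps $1$ to $i$ and fixes $2,\dots,p$. Such a cycle exists by~\eqref{eq:room}. Then $\supp g\cap\supp h_i=B_1$, while $g(B_1)=B_2$ and $h_i(B_1)=B_i$. There are $m-p\ge r$ automorphisms $h_i$, so Lemma~\ref{lem:commutator} gives a flower with $m-p+2$ petals of size $s$. By~\eqref{eq:room} it is large, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:aut}
An $n$-vertex structure with no large flower has at most $\bigl(1060(r+2)\bigr)^n$ automorphisms.
\end{theorem}

\begin{proof}
Start with $\Delta=\Aut(G)$. As long as $\Delta$ is nontrivial, choose blocks for it as in Definition~\ref{def:giant}, and replace it by a proper subgroup in one of two ways:
\begin{itemize}
\item If $\Delta$ is not giant, replace it by a kernel $N_O$ of index at most $4^{m_O}$.
\item If $\Delta$ is giant, replace it by the kernel of a bundle given by Lemma~\ref{lem:thick-bundle}.
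\end{itemize}
The order of $\Aut(G)$ is the product of the indices in all of these steps.

A step of the first kind has index at most $16^{m_O-1}$, and increases the number of orbits by at least $m_O-1$. The number of orbits never decreases and never exceeds $n$. So the product of the indices in these steps is at most $16^n$.

A step of the second kind, for a bundle with $m$ slices of size $s$, has index at most $m!\le m^m$. To account for the natural logarithm of this index, charge $(\ln m)/s$ to each of the $ms$ vertices of the bundle. Put $\lambda=2+\ln(2r+4)$. Since $m\le(2r+4)s^2$ and $\ln s\le\sqrt s$, we have $\ln m\le\lambda\sqrt s$. A vertex whose block has size $b$ is therefore charged at most $\lambda/\sqrt s\le\lambda/\sqrt b$.

Fix a vertex $v$ that is charged at least once, and number its charges $1,2,\dots$ backwards in time. Suppose that, at charge $j$, its orbit consists of $m_j$ blocks of size $b_j$. This orbit lies within the block that contained $v$ at the earlier charge $j+1$, if there is one. Thus $b_{j+1}\ge m_jb_j$, and since every $m_j\ge9$, we get $b_j\ge 9^{j-2}m_1$ for $j\ge2$. Summing a geometric series, the total charge to $v$ is at most
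\[ \min\{\lambda,\ \ln m_1\}+\frac{3\lambda}{2\sqrt{m_1}}. \]
If $m_1\ge\lambda^2$, this is at most $\lambda+3/2$. Otherwise, using $m_1\ge9$, it is at most $2\ln\lambda+\lambda/2\le\lambda+1$. Combining the two kinds of steps,
\[ |\Aut(G)|\le\bigl(16\,e^{\lambda+3/2}\bigr)^n=\bigl(32\,e^{7/2}(r+2)\bigr)^n\le\bigl(1060(r+2)\bigr)^n. \qedhere \]
\end{proof}

\section{Few isomorphism classes}

By Theorem~\ref{thm:aut} and Observation~\ref{obs:rigid}, the labeled count of a class bounds the number of its members that have no large flower. These members will be our skeletons. We reach a skeleton by deleting petals, and must record enough to reverse the deletions. Listing the vertices of a surviving petal would take $\log n$ bits for each of them, which is too many. Instead we show that, if petal sizes are handled in increasing order, a single marked vertex identifies an entire flower. The marks for one petal size form a sparse unordered set, and such sets are cheap to describe.

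\subsection{Pruning flowers}

\begin{definition}
A structure is \emph{$s$-reduced} if it has no large flower of petal size at most $s$. In particular, every structure is $0$-reduced.
\end{definition}

\begin{lemma}
\label{lem:disjoint}
Let $G$ be $(s-1)$-reduced. Let $P$ and $P'$ be petals of two flowers of $G$, each having petal size $s$ and at least $M(s)$ petals. Then $P$ and $P'$ are equal or disjoint.
\end{lemma}

\begin{proof}
Suppose instead that $Q=P\cap P'$ satisfies $1\le|Q|\le s-1$. The set $P$ meets at most $s$ petals of the second flower, so that flower has a petal $P''$ disjoint from $P$. Let $g$ be a swap of $P'$ and $P''$. Its support has $2s$ vertices, so the first flower has $k\ge M(s)-2s\ge r$ petals $P_1,\dots,P_k$ disjoint from this support. None of them is $P$. Let $h_i$ be a swap of $P$ and $P_i$.

Then $\supp g\cap\supp h_i=Q$, while $g(Q)\subseteq P''$ and $h_i(Q)\subseteq P_i$. By Lemma~\ref{lem:commutator}, $G$ has a flower of petal size $|Q|$ whose number of petals is at least
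\[ M(s)-2s+2>M(s-1)\ge M(|Q|). \]
This is impossible in an $(s-1)$-reduced structure.
\end{proof}

Deleting vertices can create new symmetries. The next lemma shows that deleting surplus petals creates no new flowers with petals of the same or smaller size.

\begin{lemma}
\label{lem:lift}
Let $H$ be obtained from $G$ by deleting some petals of a flower $F$ of petal size $s$, leaving at least $M(s)$ of them. Then every flower of $H$ with petal size at most $s$ is also a flower of $G$.
\end{lemma}

\begin{proof}
Symmetric groups are generated by transpositions. It therefore suffices to show that an automorphism $\sigma$ of $H$ that moves at most $2s$ vertices, extended by the identity on the deleted vertices, is an automorphism of $G$.

Let $x$ be a tuple of at most $r$ vertices of $G$. Suppose that it meets $a$ deleted petals of $F$, and hence at most $r-a$ surviving ones. The support of $\sigma$ meets at most $2s$ surviving petals. As $M(s)\ge r+2s$, there are $a$ surviving petals that meet neither $x$ nor $\supp\sigma$. Use $F$ to form an automorphism $\alpha$ of $G$ that exchanges them with the $a$ deleted petals met by $x$, and fixes all other vertices. Then $\alpha(x)$ lies in $H$. Also $\alpha$ and $\sigma$ commute, because their supports are disjoint. For every relation $R$ of the appropriate arity,
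\[ x\in R\iff\alpha(x)\in R\iff\sigma\alpha(x)\in R\iff\alpha\sigma(x)\in R\iff\sigma(x)\in R. \qedhere \]
\end{proof}

Let $G$ be $(s-1)$-reduced, and consider all petals of its large flowers of petal size $s$. By Lemma~\ref{lem:disjoint} these sets are pairwise disjoint. Call two of them \emph{interchangeable} if they are equal or have a swap. This is an equivalence relation: if $P,P',P''$ are distinct, $\tau$ swaps $P$ with $P'$, and $\tau'$ swaps $P'$ with $P''$, then $\tau\tau'\tau$ swaps $P$ with $P''$. We call the equivalence classes the \emph{$s$-families} of $G$. Each $s$-family has more than $M(s)$ members, and by Observation~\ref{obs:swaps} it is the set of petals of a flower.

\begin{definition}
An \emph{$s$-pruning} of an $(s-1)$-reduced structure $G$ is an induced substructure with marks, obtained by doing the following in each $s$-family:
\begin{itemize}
\item Keep any $M(s)$ of its petals, and delete the others.
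\item Mark one vertex of one of the kept petals as an \emph{anchor}.
\item Give this anchor a \emph{multiplicity}, the number of petals deleted from the family.
\end{itemize}
\end{definition}

\begin{observation}
\label{obs:anchors}
Different $s$-families occupy disjoint sets of more than $sM(s)\ge4s^3$ vertices. Hence an $s$-pruning of a structure with at most $n$ vertices has at most $n/(4s^3)$ anchors.
\end{observation}

\begin{lemma}
\label{lem:pruning}
Let $H$ be an $s$-pruning of $G$. Every flower of $H$ with petal size at most $s$ is a flower of $G$, and $H$ is $s$-reduced.
\end{lemma}

\begin{proof}
Carry out the deletions one family at a time. The families occupy disjoint sets of vertices, so each still forms a flower when its turn comes. Applying Lemma~\ref{lem:lift} to these deletions in reverse order proves the first statement.

A large flower of $H$ with petal size at most $s$ would thus be a large flower of $G$. Since $G$ is $(s-1)$-reduced, its petal size would be exactly $s$, and all of its petals would belong to a single $s$-family. But only $M(s)$ members of that family lie in $H$.
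\end{proof}

\subsection{Restoring flowers}

\begin{lemma}
\label{lem:restore}
Let $H$ and $H'$ be $s$-prunings of two $(s-1)$-reduced structures $G$ and $G'$. If some isomorphism from $H$ to $H'$ maps the anchors onto the anchors, preserving their multiplicities, then $G$ and $G'$ are isomorphic.
\end{lemma}

\begin{proof}
Identify $H'$ with $H$ by the given isomorphism. For each anchor $v$, choose a flower $F_v$ of $H$ that has $M(s)$ petals of size $s$, with $v$ in its first petal $P$. One exists, because the kept petals of a family form a flower of $H$.

We first check that, however $F_v$ is chosen, its petals are exactly the kept petals of the family of $v$ in $G$. By Lemma~\ref{lem:pruning}, $F_v$ is a flower of $G$. By Lemma~\ref{lem:disjoint}, $P$ is the member of that family that contains $v$. Every other petal of $F_v$ is the image of $P$ under a swap in $G$. It is therefore itself a petal of a large flower of $G$, and belongs to the same family as $P$. These $M(s)$ petals all lie in $H$, so they are the kept ones. The same reasoning applies to $G'$.

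By Observation~\ref{obs:swaps}, we can extend the array $F_v$ by one row for each deleted petal of the family, using a swap of that petal with $P$. This gives a flower $(p^v_{i,a})$ of $G$, and in the same way a flower $(q^v_{i,a})$ of $G'$. They have the same number of petals, because $v$ has the same multiplicity in both prunings. Let $\varphi$ be the bijection from the vertices of $G$ to those of $G'$ that is the identity on $H$ and maps each $p^v_{i,a}$ to $q^v_{i,a}$.

Let $x$ be a tuple of at most $r$ vertices of $G$. For each anchor $v$, choose a permutation of the rows of its extended flower that takes all rows met by $x$ into the first $M(s)\ge r$ rows. Together these permutations define an automorphism $\alpha$ of $G$ and an automorphism $\alpha'$ of $G'$, with $\varphi\alpha=\alpha'\varphi$. The tuple $\alpha(x)$ lies in $H$, so it equals $\alpha'\varphi(x)$. Hence $x$ belongs to a relation of $G$ if and only if $\alpha(x)$ belongs to the same relation of $H$, which holds if and only if $\varphi(x)$ belongs to that relation of $G'$. Thus $\varphi$ is an isomorphism.
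\end{proof}

\subsection{Tininess}

\begin{theorem}
\label{thm:main}
There is an absolute constant $K$ such that every hereditary class of structures of arity at most $r$ satisfies, for every $n$,
\[ u_n\le (Kr)^n\max_{0\le k\le n}\frac{\ell_k}{k!}. \]
\end{theorem}

\begin{proof}
For each $k\le n$, fix a representative with vertex set $[k]$ for each isomorphism class of $k$-vertex members of the class. Given an $n$-vertex member $G_0$, let $G_s$ be an $s$-pruning of $G_{s-1}$, for $s=1,\dots,n$, ignoring the marks of $G_{s-1}$. By Lemma~\ref{lem:pruning} this sequence is well defined, and $G_n$ has no large flower. By heredity, every $G_s$ belongs to the class.

Choose an isomorphism from each $G_s$ to its representative, and let $X_s\subseteq[n]$ be the image of its set of anchors. The \emph{code} of $G_0$ consists of:
\begin{itemize}
\item the isomorphism class of $G_n$;
\item the sets $X_1,\dots,X_n$;
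\item the list of all multiplicities, ordered first by $s$ and then by the position of the anchor in $X_s$.
\end{itemize}
By Lemma~\ref{lem:restore}, the code determines in turn the isomorphism classes of $G_{n-1},\dots,G_0$. So $u_n$ is at most the number of codes.

Put $D=1060(r+2)$. By Theorem~\ref{thm:aut} and Observation~\ref{obs:rigid}, the number of choices for the first item is at most
\[ \sum_{k=0}^n D^k\,\frac{\ell_k}{k!}\le(2D)^n\max_{0\le k\le n}\frac{\ell_k}{k!}. \]

For $0<\varepsilon\le1$, the number of subsets of $[n]$ with at most $\varepsilon n$ elements is at most
$\varepsilon^{-\varepsilon n}\sum_j\binom nj\varepsilon^j\le(e/\varepsilon)^{\varepsilon n}$. By Observation~\ref{obs:anchors}, the number of choices for the second item is therefore at most $\beta^n$, where
\[ \beta=\prod_{s\ge1}(4es^3)^{1/(4s^3)} \]
is a convergent product that does not depend on $r$.

Finally, the multiplicities are positive integers whose sum is at most $n$, because each deleted petal removes at least one vertex. There are $2^n$ such lists. Multiplying the three bounds gives $u_n\le(4\beta D)^n\max_k\ell_k/k!$, and $D\le2120r$.
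\end{proof}

\begin{corollary}
\label{cor:tiny}
A hereditary class of graphs, or of structures of bounded arity, is small if and only if it is tiny.
\end{corollary}

\begin{proof}
If $\ell_k\le c^kk!$ for all $k$, where we may assume $c\ge1$, then Theorem~\ref{thm:main} gives $u_n\le(Krc)^n$. The converse follows from $\ell_n\le n!\,u_n$.
\end{proof}

\section{Discussion}

Because $u_k\ge\ell_k/k!$, Theorem~\ref{thm:main} says that $\max_{k\le n}u_k$ and $\max_{k\le n}\ell_k/k!$ agree to within a singly exponential factor, in every hereditary class. Some exponential factor is necessary. For forests, $\ell_n/n!=e^{n+o(n)}$, whereas the number of isomorphism classes grows exponentially with base $2.955\ldots$ \citep{Ott48}. Our constant $K$ is far larger than the ratio of these two bases, and we do not know the best constant for graphs.

The dependence on the arity in Theorem~\ref{thm:main} is optimal, apart from the value of $K$. Take $r!$ relation symbols of arity $r$. For each symbol, form the $r$-vertex structure in which that relation consists of all tuples of distinct vertices and the other relations are empty. In the hereditary class generated by these structures, $\ell_k/k!\le1$ for all $k$, but $u_r=r!\ge(r/e)^r$. Combining these examples over all $r$ gives a hereditary class of unbounded arity that is small and not tiny.

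Corollary~\ref{cor:tiny} also clarifies what a counting proof of bounded twin-width, such as that of \citet{Epp24}, must supply. By a theorem of \citet{TW4}, a hereditary class of graphs has bounded twin-width exactly when its graphs are the underlying graphs of a \emph{hereditary} class of ordered graphs with $2^{O(n)}$ isomorphism classes on $n$ vertices. Choosing one vertex order for each isomorphism class, we see that the same condition, without heredity of the ordered class, characterizes smallness. So suitable orders always exist for the graphs of a hereditary small class one at a time. In the small classes of unbounded twin-width, they cannot be chosen so that their restrictions to induced subgraphs remain few.

For a countable homogeneous structure in a finite relational language, the numbers $\ell_n$ and $u_n$ for its finite induced substructures count the orbits of its automorphism group on $n$-tuples of distinct points and on $n$-element sets \citep{Cam90}. For these groups, the number of orbits on sets is therefore $2^{O(n)}$ if and only if the number of orbits on tuples is at most $2^{O(n)}n!$. Our proof does not extend this equivalence to all oligomorphic groups, whose orbits may require relations of unbounded arity.

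Finally, our encoding is not efficient: the skeleton is specified only by its position in a list of all possible skeletons. We leave open which hereditary small classes have $O(n)$-bit encodings that can be computed and decoded in polynomial time.

\end{document}
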